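\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\pp}{\mathbb{P}}
\newcommand{\cc}{\mathbb{C}}
\newcommand{\oo}{\mathcal{O}}
\newcommand{\TT}{\mathbb{T}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\ev}{ev}
\DeclareMathOperator{\dv}{div}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lm}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}

\title{The Generality of a Section of a Curve\\ in Any Projective Space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $C \subset \pp^r$ be a general Brill--Noether curve of degree $d$ and genus $g$, with $r \geq 3$ arbitrary. We show that a general hyperplane section of $C$ is a general collection of $d$ points if and only if $2d \geq (r-3)g + 4$, with exactly eighteen exceptions. Together with Larson's results for $r \leq 4$, this decides, for every $(d,g,r,n)$, whether $C$ meets a general hypersurface of degree $n$ in general points.

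More generally, we show that the twisted normal bundle $N_C(-1)$ has the expected cohomology throughout the Brill--Noether range, except for exactly thirty-five triples $(d,g,r)$, which we list.
\end{abstract}

\section{Introduction}

When does a general curve $C \subset \pp^r$ of degree $d$ and genus $g$ meet a general hypersurface $S$ of degree $n$ in $dn$ general points of $S$? For space curves and quadrics, this question goes back to Ellingsrud and Hirschowitz \cite{eh} and Perrin \cite{perrin}. Larson \cite{section} answered it, with an exact list of exceptions, for
\[(r,n) \in \{(2,1), (2,2), (3,1), (3,2), (4,1)\},\]
and used the answer in his proof of the Maximal Rank Conjecture \cite{mrc}. In this paper we give the exact answer with no restriction on $r$ and $n$.

\begin{defi}
A stable map to $\pp^r$ is a \emph{Brill--Noether curve} (\emph{BN-curve}) if it is a limit of nondegenerate maps from smooth curves with general moduli.
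\end{defi}

BN-curves of degree $d$ and genus $g$ exist exactly when
\[\rho(d,g,r) := (r+1)d - rg - r(r+1) \geq 0,\]
and they then form an irreducible family of dimension $(r+1)d - (r-3)(g-1)$.

For $n \geq 2$, the intersection is never general outside of the pairs above. Indeed, for $r = 2$ its divisor class on $S$ is fixed, and for $r \geq 3$ the family of curves has dimension less than $(r-1)dn$. The problem thus concerns a hyperplane $H$. The automorphisms of $\pp^r$ fixing $H$ pointwise form a group $G$ of dimension $r+1$, which moves $C$ without moving $C \cap H$. As observed in \cite{bounded}, the section can therefore be general only if
\[e(d,g,r) := 2d - (r-3)g - 4 \geq 0.\]

\begin{thm} \label{main}
Let $C \subset \pp^r$, with $r \geq 3$, be a general BN-curve of degree $d$ and genus $g$, and let $H$ be a general hyperplane. Then $C \cap H$ is a general collection of $d$ points in $H$ if and only if $2d \geq (r-3)g+4$ and $(d,g,r)$ is none of the following eighteen triples:
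\begin{itemize}
\item $(6,4,3)$, $(8,5,4)$, $(9,6,4)$, $(10,7,4)$;
\item $(g+4,g,5)$ for $6 \leq g \leq 11$, and $(15,12,5)$, $(16,13,5)$;
\item $(10,4,6)$, $(11,4,7)$, $(12,4,8)$, $(14,4,9)$, $(12,6,6)$, $(14,6,7)$.
\end{itemize}
\end{thm}

Since $H^1(N_C) = 0$, the differential of $C \mapsto C \cap H$ has kernel $H^0(N_C(-1))$ and cokernel $H^1(N_C(-1))$. By generic smoothness, the hyperplane sections of BN-curves form a locus of codimension $h^1(N_C(-1))$ in $\Sym^d H$. So Theorem~\ref{main} follows from the next statement, which also covers the range $e < 0$.

\begin{thm} \label{main-rank}
Let $C \subset \pp^r$, with $r \geq 3$, be a general BN-curve of degree $d$ and genus $g$, and write $e = e(d,g,r)$. Then
\[h^0(N_C(-1)) = r + 1 + \max(0, e) \quad \text{and} \quad h^1(N_C(-1)) = \max(0, -e),\]
unless $(d,g,r)$ is one of the eighteen triples of Theorem~\ref{main}, or one of the following seventeen:
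\begin{itemize}
\item $(13,4,9)$, $(14,4,10)$, $(13,6,7)$, $(14,6,8)$;
\item $(g+r-1,g,r)$ for $6 \leq r < g \leq 11$, other than $(17,10,8)$ and $(18,10,9)$.
\end{itemize}
Conversely, both equalities fail for each of these thirty-five triples.
\end{thm}

Thus, when $e \leq 0$ and the triple is not listed, $C$ is determined by its hyperplane section up to the action of $G$ and finitely many choices. We do not compute the size of the failure in all of the listed cases.

\medskip

For $r \leq 4$, both theorems are those of \cite{section}; see \cite{p4} for a refinement in $\pp^4$. For $r \geq 5$, Larson \cite{bounded}, building on \cite{aly}, proved $H^1(N_C(-1)) = 0$ when
\[(2r-3)d \geq (r-2)^2 g + 2r^2 - 3r + 9.\]
This range contains no special curves. In $\pp^5$ it reads $d \geq (9g+44)/7$, whereas the sharp bound is $d \geq g+2$. The case $d = g+r$ is equivalent by Gale duality to interpolation for canonical curves, an idea due to Stevens \cite{stevens, stevens2}; the exceptions with $d = g+r$ come from his exceptional genera $4$ and $6$. For $e<0$, Theorem~\ref{main-rank} gives the surjectivity of the Gaussian map of $\oo_C(1)$ and $K_C$. For canonical curves this is the theorem of Ciliberto, Harris, and Miranda \cite{chm}, and other ranges were treated by Lopez \cite{lopez} and Paoletti \cite{paoletti}.

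\medskip

In Section~\ref{sec:dual} we describe $H^1(N_C(-1))^\vee$ as a space of correspondences on $C \times C$. In Section~\ref{sec:nonspecial} we use this description to reduce the nonspecial case to the results of Stevens. Section~\ref{sec:lines} studies the effect of attaching secant lines. Its main point is that a chain of secant lines in $\pp^5$, of any length, is controlled by conditions at its two ends. In Section~\ref{sec:p5} we attach such chains to two explicit curves with $\rho < 0$, which settles all but one of the unlisted special cases in $\pp^5$ with $e \geq 0$. The last one, and two base cases in $\pp^6$, are obtained in Section~\ref{sec:p6} from linkages constructed by Verra \cite{verra}. Section~\ref{sec:ind} reaches all remaining triples by induction, and Section~\ref{sec:converses} shows that the listed triples are exceptions.

\subsection*{Conventions}

\begin{itemize}
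\item We work over $\cc$. In particular, general points of a smooth curve, with any multiplicities, impose the expected number of conditions on a linear series.
\item A \emph{curve in $\pp^r$} is an unramified map from a connected nodal curve. Unions are glued only at the indicated points, and $N_X$ is the normal bundle of the map.
\item We write $s = g-d+r$, so that $\rho = g - (r+1)s$. For $s \geq 0$, the general BN-curve is linearly normal and has $h^1(\oo_C(1)) = s$.
\end{itemize}

\section{The Twisted Normal Bundle and Its Dual \label{sec:dual}}

Write $V = H^0(\oo_{\pp^r}(1))$, and let $X$ be a curve in $\pp^r$ with a nondegenerate irreducible component. For a smooth point $x \in X$, we use the same letter for a vector in $V^\vee$ lying over it, and write $\TT_x \subset V^\vee$ for the two-dimensional subspace lying over the tangent line. The fiber of $N_X(-1)$ at $x$ is $V^\vee / \TT_x$. The Euler sequence gives an injection $V^\vee \to H^0(N_X(-1))$, whose image we call the \emph{constant} sections.

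\begin{defi}
We set
\[\Sigma(X) = H^0(N_X(-1))/V^\vee \quad \text{and} \quad \Theta(X) = H^0(N_X^\vee(1) \otimes \omega_X) \subset V \otimes H^0(\omega_X),\]
and write $\gamma(X)$ and $\theta(X)$ for their dimensions. We write $\gamma(d,g,r)$ and $\theta(d,g,r)$ for the values at a general BN-curve, and call $(d,g,r)$ \emph{good} if one of them is zero.
\end{defi}

Both numbers are upper semicontinuous. Serre duality and Riemann--Roch give
\begin{equation} \label{index}
\theta(X) = h^1(N_X(-1)) \quad \text{and} \quad \gamma(X) - \theta(X) = e(d,g,r).
\end{equation}
Theorem~\ref{main-rank} therefore asserts that a triple is good exactly when it is not listed.

Now let $C$ be smooth, and put $L = \oo_C(1)$, $K = K_C$, $W = H^0(K)$, and $U = H^0(K \otimes L^{-1})$. We regard $F \in V \otimes W$ as a section $F(x,y)$ of $L \boxtimes K$ on $C \times C$. It lies in $\Theta(C)$ when the linear form $F(\cdot,y)$ kills $\TT_y$ for every $y$. That is,
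\begin{equation} \label{diag}
\Theta(C) = \{F \in V \otimes W : F \text{ vanishes doubly along the diagonal } \Delta\}.
\end{equation}

For $z \in V^\vee$, let $\ev_z \colon \Theta(C) \to W$ be the map $F \mapsto F(z, \cdot)$. By \eqref{diag}, its kernel is the space $\Theta$ for the projection of $C$ from $z$.

We also write $B(C) \subset V \otimes V$ for the space of bilinear forms vanishing doubly along $\Delta$. It is the sum of its symmetric part, which is the space of quadrics containing $C$, and its alternating part $B^-(C)$. If $P \in B(C)$ and $u \in U$, then $P \otimes u := P(x,y)u(y)$ lies in $\Theta(C)$.

\begin{lm} \label{inner}
If $s = 1$ and $r \geq 4$, then $\gamma(d,g,r) \leq \gamma(d-1,g,r-1)$.
\end{lm}
\begin{proof}
Here $L = K(-D)$ for a general effective divisor $D$, so the projection of $C$ from a general point $p \in C$ is a general BN-curve. The image of $\ev_p$ lies in $H^0(K(-2p))$. Projection thus lowers $\theta$ by at most $g-2$, while it raises $e$ by exactly $g-2$.
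\end{proof}

We shall use the following standard facts about reducible curves; see \cite{hh} and Section~2 of \cite{section}.
\begin{enumerate}
\item[(A)] Sections of $N_{X \cup Y}|_X$ are sections of $N_X$ with at most a simple pole at each point of $X \cap Y$, in the direction tangent to $Y$. A section of $N_{X \cup Y}$ has a pole on one branch at a node if and only if it has a pole on the other. If it has none, its two values agree modulo the span of the two tangent directions.

\item[(B)] If $H^1(T_{\pp^r}|_X) = 0$, the map to $\pp^r$ extends over every small deformation of the abstract curve $X$; so $X$ is a BN-curve if it is nondegenerate. This vanishing holds for a general BN-curve, by the Gieseker--Petri theorem. It is preserved by attaching a line at one or two points, or a rational normal curve at $r+2$ points.

\item[(C)] Let $N_X' \subset N_X$ be the subsheaf of sections without poles at the nodes. If $H^1(N_X') = 0$, the deformations of $X$ are unobstructed, and its nodes can be smoothed independently. This vanishing is preserved by attaching a smooth curve $Y$ along a set $\Gamma$ with $H^1(N_{X \cup Y}|_Y(-\Gamma)) = 0$, and in particular by attaching a line at two points.
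\end{enumerate}

\section{Nonspecial Curves \label{sec:nonspecial}}

We begin with a way to increase the degree, which applies to special curves as well.

\begin{lm} \label{degree}
We have $\theta(d+1,g,r) \leq \max(0, \theta(d,g,r) - 2)$. In particular, if $(d,g,r)$ is good, then so is $(d+1,g,r)$.
\end{lm}
\begin{proof}
Let $C$ be a general BN-curve of degree $d$. A nonzero element of $\Theta(C)$ has rank at least $2$ as a map $V^\vee \to W$, because a nonzero decomposable tensor does not vanish on $\Delta$. Two such maps whose values at every $z$ are proportional are themselves proportional. Hence $\ev_z$ has rank at least $\min(2, \theta(C))$ for general $z$. For $p \in C$ general, the space
\[\Theta_0 = \{F \in \Theta(C) : F(z, \cdot) \text{ vanishes doubly at } p\}\]
therefore has dimension $\max(0, \theta(C)-2)$.

Take the product of $C$ with a disc, and blow up the point $(p,0)$. Map the exceptional curve isomorphically onto the line $\overline{pz}$, sending the node to $p$, and sending the point on the proper transform of the constant section $p$ to $z$. By (B), we obtain BN-curves $f_t \colon C \to \pp^r$ of degree $d+1$, with $f_t(x) \to x$ for $x \neq p$, and $f_t(p) \to z$. If $F_t \in \Theta(f_t) \subset V \otimes W$, then $F_t(f_t(x), \cdot)$ vanishes doubly at $x$ for every $x \in C$, by \eqref{diag}. So the limit of the spaces $\Theta(f_t)$ lies in $\Theta_0$.
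\end{proof}

If $g \leq 2$, no nonzero differential vanishes doubly at a general point, so $\Theta(C) = 0$. Suppose that $g \geq 3$ and $d = g+r$, so that $V = H^0(L)$ and $L = \oo_C(D)$ for a general effective divisor $D$. Let $N_K$ be the normal bundle of the canonical model. Pushing \eqref{diag} forward to the first factor, and then applying Riemann--Roch and \eqref{index}, we obtain
\begin{equation} \label{gale}
\Theta(C) = H^0(N_K^\vee \otimes K \otimes L) = H^1(N_K(-D))^\vee \quad \text{and} \quad \gamma(C) = h^0(N_K(-D)).
\end{equation}

\begin{prop}[Stevens \cite{stevens, stevens2}; see also \cite{lv}] \label{canonical}
Let $C$ be a general curve of genus $g \geq 3$, and $D$ a general effective divisor of any degree. If $g \notin \{4,6\}$, then $H^0(N_K(-D)) = 0$ or $H^1(N_K(-D)) = 0$. If $g = 6$ and $\deg D = 11$, then $H^1(N_K(-D)) = 0$.
\end{prop}

\begin{lm} \label{nonspecial}
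Every triple with $r \geq 5$ and $d \geq g+r$ that is not listed in Theorem~\ref{main-rank} is good.
\end{lm}
\begin{proof}
By Lemma~\ref{degree}, it suffices to treat the smallest unlisted degree for each $(g,r)$. For $g \notin \{4,6\}$ this is $d = g+r$, and the preceding discussion applies.

Suppose $g=4$, so that $N_K = K^2 \oplus K^3$. By \eqref{gale}, we have $\theta(9,4,5) = 0$, and $\gamma(r+4,4,r) = 0$ for $r \geq 11$. For a linearly normal curve of degree $9 \leq d \leq 15$, it gives
\[\Theta(C) = \{b(x) Q(x,y) : b \in H^0(L \otimes K^{-1})\},\]
of dimension $d-9$, where $Q$ is the smooth quadric containing the canonical model. If $z = x_1 + \cdots + x_4$ for general $x_i \in C$, then $\ev_z(bQ) = \sum b(x_i) Q(x_i, \cdot)$, so $\ev_z$ has rank $\min(4,d-9)$. Projecting from a general point, we get $\theta(r+5,4,r) = \max(0,r-8)$ for $6 \leq r \leq 10$. Thus $(r+5,4,r)$ is good for $r \in \{6,7,8,10\}$, and $\theta(15,4,9) = 0$ by Lemma~\ref{degree}.

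Suppose $g=6$. The canonical model is a general quadric section of the quintic Del Pezzo surface $S$, so we have an exact sequence
\[0 \to K^2(-D) \to N_K(-D) \to N_S|_C(-D) \to 0.\]
By Proposition~\ref{canonical}, $\theta(11,6,5) = 0$, and $h^0(N_S|_C(-D)) = 2$ when $\deg D = 11$. The latter dimension is then at most $1$ when $\deg D = 12$, and zero when $\deg D \geq 13$. As $h^0(K^2) = 15$, we obtain
\[\theta(12,6,6) \leq 2, \qquad \theta(13,6,7) = 4, \qquad \gamma(r+6,6,r) = 0 \text{ for } r \geq 9.\]
Lemma~\ref{degree} now gives $\theta(13,6,6) = \theta(15,6,7) = 0$.

Only $(15,6,8)$ remains. Since $\gamma(15,6,9) = 0$, it suffices to show that some $\ev_z$ is surjective for a linearly normal curve of degree $15$. For general $x_1, x_2 \in C$, the vanishing above in degree $13$ and Serre duality give $H^1(N_S^\vee|_C \otimes K \otimes L(-x_1-x_2)) = 0$. So for $z = x_1 + x_2$, the image of $\ev_z$ contains every element of $W$ vanishing on either of the tangent planes to $S$ at $x_1$ and $x_2$. These planes are disjoint by Terracini's lemma, because by Severi's theorem the Veronese surface is the only smooth nondegenerate surface in $\pp^5$ with defective secant variety. Hence $\ev_z$ is surjective.
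\end{proof}

\section{Adding Secant Lines \label{sec:lines}}

For smooth points $p, q$ of a curve $X$ with $\TT_p \cap \TT_q = 0$, define
\begin{align*}
\alpha_{p,q} \colon \Theta(X) &\to \cc^2, & F &\mapsto (F(q,p), F(p,q)), \\
\delta_{p,q} \colon \Sigma(X) &\to V^\vee/(\TT_p + \TT_q), & \sigma &\mapsto \sigma(p) - \sigma(q).
\end{align*}
Our first two lemmas serve to bound $\gamma$.

\begin{lm} \label{secant}
Let $r \geq 5$, let $C \subset X$ be a smooth nondegenerate component, and let $\ell$ be the line joining general points $p, q \in C$.
\begin{enumerate}
\item If $\alpha_{p,q}$ is surjective, then restriction embeds $\Sigma(X \cup \ell)$ in $\ker \delta_{p,q}$.
\item If some $\sigma \in \Sigma(X)$ is not constant on $C$, then $\delta_{p,q} \neq 0$.
\end{enumerate}
\end{lm}
\begin{proof}
Let $\sigma \in H^0(N_{X \cup \ell}(-1))$. By (A), $\sigma|_X$ has at most simple poles, at $p$ towards $q$ and at $q$ towards $p$. If $a$ and $b$ are their coefficients, the residue theorem for $\langle F, \sigma|_X \rangle$ gives $aF(q,p) + bF(p,q) = 0$ for all $F \in \Theta(X)$. So there are no poles. Then $\sigma|_\ell$ is a section of the trivial bundle $N_\ell(-1)$, given by some $c \in V^\vee$. By (A), $c$ agrees with $\sigma(p)$ modulo $\TT_p + \langle q \rangle$, and with $\sigma(q)$ modulo $\TT_q + \langle p \rangle$. Hence $\delta_{p,q}(\sigma|_X) = 0$. If $\sigma|_X = 0$, then $c \in \langle p,q \rangle$, so $\sigma = 0$.

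For the second part, suppose that $\delta_{p,q}(\sigma) = 0$ for all general pairs. Subtracting a constant, we may assume $\sigma(p) = \sigma(q) = 0$ for one of them. For general $x \in C$ the spaces $\TT_p$, $\TT_q$, and $\TT_x$ are independent, so
\begin{equation} \label{three}
(\TT_x + \TT_p) \cap (\TT_x + \TT_q) = \TT_x.
\end{equation}
Thus $\delta_{x,p}(\sigma) = \delta_{x,q}(\sigma) = 0$ forces $\sigma(x) = 0$.
\end{proof}

Note that $\alpha_{p,q}$ is surjective for general $p,q \in C$ as soon as some ratio $F_1/F_2$ of elements of $\Theta(X)$ is not a symmetric function on $C \times C$.

\begin{lm} \label{symmetric}
Let $C \subset \pp^r$ be smooth and linearly normal, with $B(C) = 0$, and suppose that its Jacobian $J$ has $\End J = \mathbb{Z}$. If $F_1$ and $F_2$ are rational sections of $N_C^\vee(1) \otimes K$ that are linearly independent over $\cc$, then $F_1(x,y)/F_2(x,y)$ is not symmetric.
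\end{lm}
\begin{proof}
Suppose it is symmetric. Then its divisors of zeros and poles, $G_1$ and $G_2$, are symmetric, and it is nonconstant in $x$. Up to fibers $C \times \{y\}$, we have $\dv F_i = G_i + Z$ for an effective divisor $Z$ containing no such fiber. Since $G_1$ and $G_2$ have no common component, $Z$ contains $\Delta$.

Restricting to $C \times \{y\}$ for general $y$, we get $L \sim G_{1,y} + Z_y$ with $h^0(G_{1,y}) \geq 2$. If also $h^0(Z_y) \geq 2$, then $C$ would lie on a quadric of rank at most $4$. So $h^0(Z_y) = 1$.

Let $Z' \neq \Delta$ be a component of $Z$ dominating both factors. It acts on $J$ as an integer $m$. If $m = 0$, the divisors $Z'_y$ move in a linear system. If $m \neq 0$, write $Z'_y = \sum x_i(y)$; then $\sum x_i^* \omega = m\omega$ for all $\omega \in W$. So every differential vanishing on $Z'_y$ vanishes at $y$, and $h^0(Z'_y + y) \geq 2$ by Riemann--Roch. Both cases contradict $h^0(Z_y) = 1$.

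Hence $Z = k\Delta + E \times C$ for some effective divisor $E$ on $C$. The effective divisor $G_1 + Z + C \times E$ is symmetric, and differs from $\dv F_1$ by fibers $C \times \{y\}$. Its class is therefore $L \boxtimes M$ for some $M$, and $M \simeq L$ by symmetry. It contains $2\Delta$, so its equation is a nonzero element of $B(C)$, a contradiction.
\end{proof}

The next two results serve to bound $\theta$.

\begin{lm} \label{residues}
Let $X$ be the union of a smooth curve $C$ with secant lines $\overline{p_i q_i}$, where all the points $p_i, q_i$ are distinct and $\TT_{p_i} \cap \TT_{q_i} = 0$. An element $F \in \Theta(X)$ is determined by its restriction to $C$. This restriction has at most simple poles, with residues $v_i \in V(-2p_i-2q_i)$ at $p_i$ and $-v_i$ at $q_i$. Moreover:
\begin{enumerate}
\item The differential $F(q_i, \cdot)$ vanishes at $p_i$, and $F(p_i, \cdot)$ vanishes at $q_i$.
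\item We have $\sum_i v_i \circ \delta_{p_i,q_i} = 0$ on $\Sigma(C)$.
\end{enumerate}
\end{lm}
\begin{proof}
Let $\ell = \overline{pq}$ be one of the lines. Take affine coordinates with $p$ at the origin and $q$ at infinity. The cone over $C$ with vertex $q$ is parameterized near $p$ by $(t,u) \mapsto f(t) + uq$, where $f$ parameterizes $C$. If $w_j$ are local equations of the cone, then $X$ is defined by $tu$ and the $w_j$. So near $p$,
\[F = \Big(a \, d(tu) + \sum b_j \, dw_j\Big) \otimes \eta, \qquad \eta|_C = dt/t, \quad \eta|_\ell = -du/u.\]
Since $\omega_X|_\ell$ is trivial, $F|_\ell = v \otimes \eta$ for a fixed linear form $v$ vanishing on $\ell$. Contracting with $\partial_t$ along $\ell$ gives $au = v(f'(0))$. Hence $v$ kills $\TT_p$, and $a$ vanishes on $\ell$. Contracting with $\partial_u$ along $C$ gives $F(q,\cdot) = a \, dt$, which vanishes at $p$. The same holds at $q$. The last assertion is the residue theorem for $\langle F, \sigma \rangle$ on $C$.
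\end{proof}

Now let $C \subset \pp^5$ be smooth and nondegenerate, and let $x_0, \ldots, x_k \in C$ be general points, with $k \geq 1$. If $k = 1$, let $v, v'$ be a basis of $V(-2x_0-2x_1)$. If $k \geq 2$, let $v$ span $V(-2x_0-2x_1-x_2)$, and let $v'$ span $V(-x_{k-2}-2x_{k-1}-2x_k)$. Define functionals on $\Sigma(C)$ by
\[\phi = v \circ \delta_{x_0,x_1} \quad \text{and} \quad \phi' = v' \circ \delta_{x_{k-1},x_k}.\]

\begin{prop} \label{chain}
Suppose that, for general points $p_1, q_1, \ldots, p_m, q_m, x_0, \ldots, x_k$ of $C$:
\begin{enumerate}
\item[(i)] The map $(\delta_{p_1,q_1}, \ldots, \delta_{p_m,q_m}, \phi, \phi') \colon \Sigma(C) \to \cc^{2m+2}$ is surjective.
\item[(ii)] No nonzero $F \in \bigcap_i \ker \alpha_{p_i,q_i} \subset \Theta(C)$ satisfies $F(x_1,x_0) = F(x_{k-1},x_k) = 0$.
\end{enumerate}
Then the union of $C$ with $m+k$ general secant lines has $\theta = 0$.
\end{prop}
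\begin{proof}
Choose a local coordinate $y$ at each $x_j$, and let $x_j^\epsilon$ be the point $y = \epsilon$. Let $X_\epsilon$ be the union of $C$, the lines $\overline{p_iq_i}$, and the lines joining $x_{j-1}$ to $x_j^\epsilon$ for $1 \leq j \leq k$. By semicontinuity it suffices to show $\Theta(X_\epsilon) = 0$ for some small $\epsilon \neq 0$.

Suppose not. The $V$-valued differentials on $C$ with poles bounded by the divisor of attaching points form a vector bundle over the whole $\epsilon$-disc. So we can choose a sequence $\epsilon \to 0$, and $F_\epsilon \in \Theta(X_\epsilon)$, converging in this bundle to some $F \neq 0$. Write $v_i^\epsilon$ and $w_j^\epsilon$ for the residues of $F_\epsilon$ at $p_i$ and $x_{j-1}$. Integrating over small fixed circles shows that $v_i^\epsilon$, $w_1^\epsilon$, and the differences $w_{j+1}^\epsilon - w_j^\epsilon$ converge. Thus all residues have limits $v_i$ and $w_j$, with $w_j \in V(-2x_{j-1}-2x_j)$.

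Near $x_j$, for $0<j<k$, we have
\[F_\epsilon = \left(\frac{w_{j+1}^\epsilon}{y} - \frac{w_j^\epsilon}{y - \epsilon} + R_\epsilon(y)\right) dy,\]
where $R_\epsilon$ is holomorphic, and uniformly bounded by the maximum principle. By Lemma~\ref{residues}, the contraction of $F_\epsilon$ with $x_{j+1}^\epsilon$ vanishes at $y=0$, and its contraction with $x_{j-1}$ vanishes at $y = \epsilon$. That is,
\[w_j^\epsilon(x_{j+1}^\epsilon) = -\epsilon \, R_\epsilon(0)(x_{j+1}^\epsilon) \quad \text{and} \quad w_{j+1}^\epsilon(x_{j-1}) = -\epsilon \, R_\epsilon(\epsilon)(x_{j-1}).\]
In the limit, $w_j(x_{j+1}) = w_{j+1}(x_{j-1}) = 0$.

For $1<j<k$, the form $w_j$ thus vanishes on $x_{j-2} + 2x_{j-1} + 2x_j + x_{j+1}$, and so is zero. If $k \geq 2$, then $w_1$ and $w_k$ are multiples of $v$ and $v'$ respectively; if $k=1$, then $w_1$ is a combination of them. The second part of Lemma~\ref{residues} becomes in the limit a linear relation among the functionals in (i). Hence all $v_i$ and $w_j$ vanish, and $F \in \Theta(C)$. The first part of Lemma~\ref{residues}, applied at $p_i$, $q_i$, $x_0$, and $x_k^\epsilon$, now shows that $F$ violates (ii).
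\end{proof}

\section{\boldmath Quadric Sections of Surfaces in $\pp^5$ \label{sec:p5}}

We first record a fact about linkage. Suppose that smooth curves $C$ and $D$ form a nodal complete intersection of quadrics spanning a space $I$. By (A), there is an exact sequence
\begin{equation} \label{link}
0 \to N_C(-1) \to I^\vee \otimes \oo_C(1) \to \mathcal{T} \to 0,
\end{equation}
and likewise for $D$, with the same sheaf $\mathcal{T} = T^1_{C \cup D}(-1)$ supported on $C \cap D$. Both sequences induce the same map $\Hom(I,V) \to H^0(\mathcal{T})$.

For $s \in \{2,3\}$, we apply Proposition~\ref{chain} to the intersection $C = S \cap Q \subset \pp^5$ of a general quadric $Q$ with the following smooth surface $S$.
\begin{itemize}
\item For $s = 2$, let $S$ be a general quadric section of the Segre threefold $Y = \pp^1 \times \pp^2$. Then $C$ has degree $12$ and genus $9$. Let $I$ be the five-dimensional space of quadrics containing it.
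\item For $s = 3$, let $S$ be residual to a plane $\Lambda$ in the intersection of three general quadrics containing $\Lambda$. Then $C$ has degree $14$ and genus $12$, and is linked to the conic $D = \Lambda \cap Q$ by a four-dimensional space $I$ of quadrics. It meets $D$ in six nodes. By adjunction $K \otimes L^{-1} = L(-C \cap D)$, so $U \subset V$ is the space of linear forms vanishing on $\Lambda$.
\end{itemize}
In both cases $C$ is smooth and projectively normal, and $\dim U = s$.

\begin{lm} \label{size}
We have $\theta(C) \leq \dim (I \otimes U)$ and $H^1(N_C) = 0$.
\end{lm}
\begin{proof}
By \eqref{index}, the first claim says in both cases that $h^0(N_C(-1)) \leq 18$. Note also that $H^1(\oo_C(2)) = 0$ by degree.

For $s=2$, use $0 \to \oo_C(2)^2 \to N_C \to N_Y|_C \to 0$. Since $N_Y = \oo_{\pp^1}(2) \boxtimes T_{\pp^2}$, the Koszul resolution of $\oo_C$ on $Y$ and the K\"unneth formula give $h^0(N_Y(-1)|_C) = 6$ and $H^1(N_Y|_C) = 0$. Both claims follow.

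For $s=3$, we have $H^1(N_D(-1)) = 0$, so $\Hom(I,V) \to H^0(\mathcal{T})$ is surjective. By \eqref{link}, $h^0(N_C(-1)) = 24-6$. Twisting \eqref{link} by $\oo_C(1)$ gives $H^1(N_C) = 0$.
\end{proof}

\begin{lm} \label{cond-i}
Condition (i) of Proposition~\ref{chain} holds for $m = s+2$ and every $k \geq 1$.
\end{lm}
\begin{proof}
The condition is open, and makes sense when different pairs share points. So we may take the pairs $(p_i,q_i)$ among four general points $a_1, \ldots, a_4 \in C$. We use the pairs of indices $12, 13, 23, 14$, together with $24$ if $s=3$. We first show that the corresponding maps $\delta$ are jointly surjective.

Let $s=2$. Sections of $N_{C/Y}(-1) = \oo_C(1)^2$ take arbitrary values at the $a_i$. Write $a_i = b_i \otimes c_i \in \cc^2 \otimes \cc^3$, so that $N_Y(-1)|_{a_i} = (\cc^2/b_i) \otimes (\cc^3/c_i)$. A constant section of $N_Y(-1)$ vanishing at $a_1,a_2,a_3$ is a linear map sending each $b_i^\perp$ into $\langle c_i \rangle$. Such a map is zero, as the $b_i$ are distinct and $c_1,c_2,c_3$ are independent. So the constants surject onto these three fibers, and sections of $N_C(-1)$ take arbitrary values at $a_1,a_2,a_3$. By \eqref{three}, the first three maps $\delta$ kill only the constants in this twelve-dimensional space of values, so together they have rank $6$. Sections of $N_{C/Y}(-1)$ vanishing at $a_1,a_2,a_3$ then give arbitrary values of $\delta_{a_1,a_4}$, because the tangent line to $C$ at the general point $a_1$ misses the tangent space to $Y$ at $a_4$.

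Let $s=3$. We claim that sections of $N_C(-1)$ take arbitrary values at all four points. Write $A = \langle a_1, \ldots, a_4 \rangle$, and let $z$ be the point where $\pp A$ meets $\Lambda$. By \eqref{link}, the sum of the four fibers is $\Hom(I,A^\vee)$, and $H^0(N_C(-1))$ contains $\Hom(I,U)$, which maps onto $\Hom(I,z^\perp)$. A constant $c$ maps to the functional $P \mapsto P(c,z)$ in the quotient $I^\vee$. So we need the map $P \mapsto P(\cdot,z)$ to be injective on $I$.

To check this, we may choose general points $a_i \in \pp^5$ first, and then a general four-dimensional space $I$ of quadrics through $D$ and the $a_i$. It suffices that the map have rank at least $4$ on all such quadrics. Consider products $uh$, where $u \in U$ vanishes at two of the $a_i$, and $h \in V$ vanishes at the other two but not at $z$. They show that the image contains $U$. It is larger than $U$, because $z \notin D$, so some such quadric misses $z$. This proves the claim. By \eqref{three}, the five maps $\delta$ kill only the constants in the sixteen-dimensional space of values, so together they have rank $10$.

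It remains to show, in both cases, that $\phi$ and $\phi'$ are independent on the sections vanishing at all the $a_i$. Let $\nu$ generate $N_{C/S}(-2) \simeq \oo_C$. For $h \in V$, we have $\phi(h\nu) = h(\zeta)$ and $\phi'(h\nu) = h(\zeta')$, where
\[\zeta = v(\nu_{x_0}) \, x_0 - v(\nu_{x_1}) \, x_1 \quad \text{and} \quad \zeta' = v'(\nu_{x_{k-1}}) \, x_{k-1} - v'(\nu_{x_k}) \, x_k.\]
By Severi's theorem, the tangent planes to $S$ at two general points are disjoint. As $Q$ is general, $\nu_{x_0}$ and $\nu_{x_1}$ therefore form a basis of $V^\vee/(\TT_{x_0} + \TT_{x_1})$. For $k=1$, this shows that $\zeta$ and $\zeta'$ are independent. For $k \geq 2$, the general point $x_2$ is not in the hyperplane $\TT_{x_0} + \TT_{x_1} + \langle \nu_{x_0} \rangle$, so $v(\nu_{x_0}) \neq 0$. Likewise $v'(\nu_{x_k}) \neq 0$, and again $\zeta$ and $\zeta'$ are independent. Since the $a_i$ are general, $\zeta, \zeta', a_1, \ldots, a_4$ is a basis of $V^\vee$. Thus $\phi$ and $\phi'$ are independent on the sections $h\nu$ with $h$ vanishing at the $a_i$.
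\end{proof}

\begin{lm} \label{cond-ii}
Condition (ii) of Proposition~\ref{chain} holds for $m = s+2$ and every $k \geq 1$.
\end{lm}
\begin{proof}
It suffices to show that no nonzero $F \in I \otimes U$ satisfies the conditions in (ii). Indeed, $I \otimes U \to \Theta(C)$ is then injective, hence bijective by Lemma~\ref{size}. We may specialize the points freely. Write $\lambda_{p,q} \in I^\vee$ for the functional $P \mapsto P(p,q)$; then $\alpha_{p,q}(F) = 0$ means that $\lambda_{p,q}(F) \in U$ vanishes at both $p$ and $q$. The $\lambda_{p,q}$ span $I^\vee$, since $C$ is nondegenerate.

Let $s=2$. No nonzero element of $U$ vanishes at two general points. So four general pairs cut $I \otimes U$ down to $P \otimes U$ for a single quadric $P$. The last two conditions on $P \otimes u$ read $u(x_0) = u(x_k) = 0$, and force $u = 0$.

Let $s=3$, and let $u \in U$ be general. In the hyperplane $u=0$, the three quadrics containing $\Lambda$ cut out $\Lambda$ and a rational normal quartic, on which $U/\langle u \rangle$ cuts a pencil with moving part of degree $1$. The zeros of $u$, as a section of $K \otimes L^{-1}$, are the eight points where $Q$ meets this quartic. They lie off $\Lambda$ and span the hyperplane, and the only elements of $U$ vanishing at two of them are the multiples of $u$. No quadric in $I$ contains a hyperplane, so the $\lambda_{p,q}$ for pairs of these points span $I^\vee$.

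Let $u' \in U$ be another general element. We can choose two pairs of zeros of $u$, and two pairs of zeros of $u'$, whose functionals $\lambda_1, \lambda_2$ and $\lambda_3, \lambda_4$ form a basis of $I^\vee$. These pairs force
\[F = P \otimes u + P' \otimes u', \qquad P \in \langle \lambda_3, \lambda_4 \rangle^\perp, \quad P' \in \langle \lambda_1, \lambda_2 \rangle^\perp.\]
For such $F$, a general pair $(p,q)$ imposes the conditions $P(p,q) = P'(p,q) = 0$. The fifth pair thus leaves the span of $P_0 \otimes u$ and $P_0' \otimes u'$, for two nonzero quadrics $P_0, P_0'$. If $k=1$, the general pair $(x_0,x_1)$ kills this span.

If $k \geq 2$, specialize $x_0$ to a zero of $u'$, and $x_k$ to a zero of $u$. The last two conditions then have a diagonal matrix, with entries $P_0(x_1,x_0)u(x_0)$ and $P_0'(x_{k-1},x_k)u'(x_k)$. No quadric in $I$ is singular at a point of $C \smallsetminus D$, so these entries are nonzero for general $x_1$ and $x_{k-1}$.
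\end{proof}

\begin{cor} \label{p5}
We have $\theta(g+2,g,5) = 0$ for $g \geq 18$, and $\theta(g+3,g,5) = 0$ for $g \geq 14$, and $\theta(g+4,g,5) = 0$ for $g \geq 13$.
\end{cor}
\begin{proof}
For $k \geq 0$, let $X$ be the union of $C$ with $s+2+k$ general secant lines. It is embedded, of genus $g = 4s+5+k$ and degree $g+5-s$, and has $h^0(\oo_X(1)) = 6$. By Lemma~\ref{size} and (C), it is a limit of smooth linearly normal curves. Ballico, Fontanari, and Keem \cite{bfk} show that smooth nondegenerate linearly normal curves in $\pp^r$ form an irreducible family if $d = g+r-2$, or if $d = g+r-3$ and $g > 2r+3$. So $X$ is a BN-curve whenever $\rho \geq 0$.

For $k \geq 1$, Proposition~\ref{chain} gives $\theta(X) = 0$, which proves the first two claims. For $s=2$ and $k=0$, Lemmas~\ref{residues} and~\ref{cond-i} show that $\Theta(X)$ lies in the space $P \otimes U$ from the proof of Lemma~\ref{cond-ii}. Hence $\theta(16,13,5) \leq 2$. The third claim now follows from Lemma~\ref{degree}.
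\end{proof}

\section{\boldmath Curves on Five Quadrics in $\pp^6$ \label{sec:p6}}

The following linkages underlie Verra's proofs that $M_{14}$ and $M_{12}$ are unirational.

\begin{prop}[Verra \cite{verra}] \label{verra}
A general BN-curve $D \subset \pp^6$ of degree and genus $(14,8)$, respectively $(15,9)$, lies in a nodal complete intersection $C \cup D$ of five quadrics, where $C$ is smooth, irreducible, and linearly normal, of degree and genus $(18,14)$, respectively $(17,12)$. The five quadrics span all those containing $C$, and the general BN-curve of this degree and genus arises in this way.
\end{prop}

\begin{lm} \label{p6}
We have $\gamma(18,14,6) = \gamma(17,12,6) = 0$.
\end{lm}
\begin{proof}
Both $C$ and $D$ are nondegenerate and linearly normal. By \eqref{link}, $H^0(N_C(-1))$ and $H^0(N_D(-1))$ are thus both the kernel of $\Hom(I,V) \to H^0(\mathcal{T})$. So $\gamma(C) = \gamma(D)$. This vanishes by Lemma~\ref{nonspecial}, because $e(14,8,6) = 0$ and $e(15,9,6) = -1$.
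\end{proof}

\begin{lm} \label{twelve}
A general BN-curve $C \subset \pp^6$ of degree $17$ and genus $12$ has $\dim B(C) = 5$. Moreover, $\theta(16,12,5) = 0$.
\end{lm}
\begin{proof}
By Lemma~\ref{p6}, $\theta(C) = 6$. The curve $C$ is the projection, from a general point $p$ on it, of a general BN-curve $C' \subset \pp^7$ of degree $18$. We view the linear series of both as subspaces $V = V'(-p) \subset V' \subset W$.

Suppose that $B^-(C) \neq 0$. Then for general $p$, some nonzero form in $B^-(C')$ has $p$ in its kernel. No single nonzero form does this for all $p$, so $\dim B^-(C') \geq 2$. Also $C'$ lies on at least $36 - 25 = 11$ quadrics, so $\dim B(C') \geq 13$. The map $P \mapsto P(p,\cdot)$ sends $B(C')$ to the six-dimensional space $V'(-2p)$, and its kernel lies in $\Theta(C)$. This gives $\theta(C) \geq 7$, a contradiction. Hence $B(C)$ is the five-dimensional space $I$ of quadrics.

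Choose $F \in \Theta(C) \smallsetminus I$, and let $q \in C$ be general. Since $F \notin V \otimes V$, we have $F(q,\cdot) \notin V$. On the other hand, $\ev_q$ maps $I$ injectively into $V$, because the five quadrics meet transversely at $q$. So $\ev_q$ is injective on $\Theta(C)$, and the projection of $C$ from $q$ has $\theta = 0$.
\end{proof}

\section{Inductive Arguments \label{sec:ind}}

A special triple is determined by $(\rho, s, r)$. The three lemmas of this section increase these invariants one at a time.

\begin{lm} \label{up-rho}
Let $r \geq 5$ and $\gamma(d,g,r) = 0$. Suppose either that $s \geq 2$ and $e(d,g,r) \leq -2$, or that $s=1$, $r=6$, and $g \geq 12$. Then $\gamma(d+1,g+1,r) = 0$.
\end{lm}
\begin{proof}
Let $C$ be a very general BN-curve, so that its Jacobian has endomorphism ring $\mathbb{Z}$. By (B) and Lemma~\ref{secant}, it suffices to find two elements of $\Theta(C)$ whose ratio is not symmetric. We have $\theta(C) \geq 2$, so Lemma~\ref{symmetric} provides them if $B(C) = 0$. Otherwise, choose a nonzero $P \in B(C)$ which is symmetric or alternating.

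If $s \geq 2$, take $P \otimes u$ and $P \otimes u'$ for independent $u, u' \in U$. If $s=1$, view $V$ as a subspace of $W$. Were $F/P$ symmetric for all $F \in \Theta(C)$, each $F$ would be symmetric or alternating, and so would lie in $V \otimes V$. Then $\dim B(C) = \theta(C) = g-6 \geq 6$. But $C$ specializes to the union of the curve of Lemma~\ref{twelve} with secant lines, so $\dim B(C) \leq 5$.
\end{proof}

For the next step we attach a $4$-secant conic; degenerations of this kind appear in \cite{rbn}.

\begin{lm} \label{up-s}
For all $s \geq 3$, we have $\gamma(5s+5,6s,5) = 0$.
\end{lm}
\begin{proof}
We prove by induction that a general BN-curve $C$ with these invariants has $\gamma(C) = 0$ and $B(C) = 0$, and contains points $p_1, \ldots, p_4$ which, for suitable lifts to $V^\vee$, satisfy
\begin{equation} \label{plane}
p_4 = p_1 + p_2 + p_3 \quad \text{and} \quad \TT_{p_1} \oplus \TT_{p_2} \oplus \TT_{p_3} = V^\vee.
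\end{equation}
Such points exist on any curve containing three lines that span $\pp^5$ and a nondegenerate component: take $p_4$ general on that component, and decompose it. They persist under deformation, because the second condition says that addition of three vectors on the affine cone is \'etale at $(p_1,p_2,p_3)$.

For $s=3$, Corollary~\ref{p5} gives $\gamma(C) = \theta(C) = 0$, and hence $B(C) = 0$. The curve used in its proof contains three general secant lines, which gives \eqref{plane}.

For the inductive step, take $C$ very general. Let $Y$ be a general conic through $\Gamma = \{p_1, \ldots, p_4\}$, and put $X_0 = C \cup_\Gamma Y$. Let $X_j$ be the union of $X_0$ with $j$ general secant lines of $C$. Then $X_3$ has degree $5s+10$ and genus $6s+6$. It contains $C$ and three spanning lines, so its general smoothing has $B = 0$ and satisfies \eqref{plane}. It remains to show that $X_3$ is a BN-curve with $\gamma(X_3) = 0$.

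By (A) and \eqref{plane}, allowing poles at $p_1,p_2,p_3$ turns $N_Y(-1) = \oo_{\pp^1}(2) \oplus \oo_{\pp^1}^3$ into $\oo_{\pp^1}(2) \oplus \oo_{\pp^1}(1)^3$. The pole at $p_4$ adds one to the degree. So all summands of $N_{X_0}(-1)|_Y$ have degree between $1$ and $3$, and
\begin{equation} \label{conic}
H^1(N_{X_0}|_Y(-\Gamma)) = 0 \quad \text{and} \quad H^0(N_{X_0}(-1)|_Y(-\Gamma)) = 0.
\end{equation}

By (C), every curve obtained from $X_0$ by attaching three lines, each at two points, is unobstructed, and deforms to a general smoothing of $X_0$ with three general secant lines. All these curves thus lie in one component. Consider the one in which each line joins a general point of $Y$ to a general point of $C$. Smoothing the three nodes between $Y$ and the lines yields a small deformation of $C$ with a rational normal curve attached at seven points. This is a BN-curve by (B), and so $X_3$ is one too.

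By \eqref{conic}, a section of $N_{X_0}(-1)$ is determined by its restriction to $C$. As $\gamma(C) = 0$, it is determined up to a constant by its four polar parts, so $\gamma(X_0) \leq 4$. By \eqref{index}, $\theta(X_j) \geq 2s-4 \geq 2$. Elements of $\Theta(X_j)$ are determined by their restrictions to $C$, because the other components are disjoint and rational. Lemma~\ref{symmetric} therefore shows that $\alpha_{p,q}$ is surjective on each $\Theta(X_j)$. By Lemma~\ref{secant}, each line lowers $\gamma$ by at least one until it reaches zero. We are done unless $\gamma(X_0) = 4$, and in that case it suffices to show that $\delta_{p,q}$ has rank $2$ on $\Sigma(X_0)$.

If $\gamma(X_0) = 4$, there is for each $i$ a section $\sigma_i$ whose only pole is at $p_i$. Let $v$ be the linear form killing $\TT_{p_1} + \TT_{p_2} + \langle p_3 \rangle$. It vanishes on $Y$ but not on $\TT_{p_3}$. So $v(\sigma_3|_Y)$ is a rational function on $Y$ with a single simple pole, and takes different values at $p_1$ and $p_2$. By (A), $v(\delta_{p_1,p_2}(\sigma_3|_C)) \neq 0$. Now let $p \in C$ approach $p_1$, with local coordinate $t$. Then $t \cdot \delta_{p,p_2}(\sigma_1|_C)$ tends to the class of a tangent vector to $Y$ at $p_1$. This class is nonzero and is killed by $v$. So $\delta_{p,p_2}$ has rank $2$ for $p$ near $p_1$, and hence so does the general $\delta_{p,q}$.
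\end{proof}

To increase $r$, we place the given curve in a hyperplane, as in Section~6 of \cite{section}.

\begin{lm} \label{up-r}
If $r \geq 5$, $s \geq 2$, and $\gamma(d,g,r) = 0$, then $\gamma(d+s+1,g+s,r+1) = 0$.
\end{lm}
\begin{proof}
Let $C$ be a general BN-curve in a hyperplane $H \subset \pp^{r+1}$, and let $\Gamma \subset C$ be a set of $s+1$ general points. Let $R$ be a general rational curve of degree $s+1$ meeting $H$ in $\Gamma$, and put $X = C \cup_\Gamma R$. We have an exact sequence
\begin{equation} \label{hyp}
0 \to N_{C/H} \to N_X|_C \to L(\Gamma) \to 0.
\end{equation}
Since $\gamma(C) = 0$ and $h^0(\oo_C(\Gamma)) = 1$, every section of $N_X(-1)|_C$ is constant. To prove $\gamma(X) = 0$, it thus suffices to show that $\mathcal{E} = N_X(-1)|_R(-\Gamma)$ has no sections. This is the sheaf of sections of $N_R(-1)$ whose values on $\Gamma$ point along $C$, and $\chi(\mathcal{E}) = 2s + r - (s+1)(r-1) < 0$.

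We show $H^0(\mathcal{E}) = 0$ by induction on $\deg R \geq 3$. We may allow $R$ to be a tree of rational curves transverse to $H$, since $H^1(T_{\pp^{r+1}}(-1)|_R) = 0$ lets us smooth it with $\Gamma$ fixed. For a twisted cubic, $N_R(-1) = \oo_{\pp^1}(2)^2 \oplus \oo_{\pp^1}^{r-2}$. The three tangent directions to $C$ have independent images in the trivial summand. So a section of $\mathcal{E}$ has no component in that summand, hence vanishes on $\Gamma$, and is zero.

For the inductive step, note that $\mathcal{E}^\vee \otimes \omega_R$ has a nonzero section $F$, as $\chi(\mathcal{E}) < 0$. Choose a smooth point $x \in R \smallsetminus H$ where $F \neq 0$. Its value there is a linear form vanishing at $x$, which therefore does not vanish at a general point $p \in C$. Attach the line $\overline{xp}$ to $R$. By the residue theorem applied with $F$, a section of the new sheaf has no pole at $x$, and so vanishes on $R$. On the line it is then a section of $\oo_{\pp^1}(1)^2 \oplus \oo_{\pp^1}^{r-2}$ vanishing at $x$ and $p$, and so is zero.

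It remains to show that $X$ is a BN-curve. We have $H^1(N_X|_R(-\Gamma)) = H^1(N_{C/H}) = 0$, and $H^1(L(\Gamma - p)) = 0$ for all $p \in \Gamma$. By \eqref{hyp}, $H^1(N_X) = 0$, and there is a deformation of $X$, with parameter $t$, whose first-order term maps to a section $\psi$ of $L(\Gamma)$ with a pole at every point of $\Gamma$. This is a smoothing with smooth total space. If $h$ is the equation of $H$, then $h/t$ restricts to $\psi$ on $C$.

By (B), it suffices to show that the Petri map of the generic fiber is injective. Complete $h$ to a basis $h, v_0, \ldots, v_r$ of linear forms, and suppose that $(h/t)u + \sum v_i u_i = 0$ for sections $u, u_i$ of $\omega(-1)$ on the generic fiber, not all zero. Scale them to be regular along $C$ and not all zero on $C$. The bundle $\omega(-1)(mR)$ has degree $-2-m(s+1)$ on $R$, which is negative for $m \geq 0$. So they all vanish along $R$, and restrict to sections of $K \otimes L^{-1}$ on $C$. The relation $\psi u + \sum v_i u_i = 0$ forces $u|_C$ to vanish on $\Gamma$, so $u|_C = 0$. Then all $u_i|_C = 0$, since the Petri map of $C$ is injective. This is a contradiction.
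\end{proof}

\begin{cor}
Every triple with $r \geq 3$ and $\rho \geq 0$ that is not listed in Theorem~\ref{main-rank} is good.
\end{cor}
\begin{proof}
For $r \leq 4$, Larson \cite{section} proves that $\theta = 0$ outside of the first four triples of Theorem~\ref{main}. By Lemma~\ref{nonspecial}, we may thus assume $r \geq 5$ and $s \geq 1$.

For $r=5$ and $s \leq 3$, apply Corollary~\ref{p5} and Lemma~\ref{twelve}. Here $e = 6-2s$, so $\gamma = 0$ when $s=3$. For $r=5$ and $s \geq 4$, Lemmas~\ref{up-s} and~\ref{up-rho} give $\gamma = 0$. For $r=6$ and $s=2$, Lemmas~\ref{p6} and~\ref{up-rho} do the same. Lemma~\ref{up-r} preserves $s$ and $\rho$, so it now covers all triples with $r \geq 6$ and $s \geq 2$. Those with $r \geq 6$, $s=1$, and $g \geq 12$ follow from Lemmas~\ref{p6}, \ref{up-rho}, and~\ref{inner}.

Only $(18,10,9)$ and $(17,10,8)$ are left. For a general canonical curve $C$ of genus $10$, the Wahl map $\wedge^2 W \to H^0(K^3)$ is an isomorphism \cite{chm}. Its kernel is $B^-(C)$, so $\Theta(C)$ is the space of quadrics containing $C$, of dimension $28 = -e(18,10,9)$. These quadrics generate the ideal of $C$, so $\ev_p$ has rank $8$ for $p \in C$. Hence $\theta(17,10,8) = 20 = -e(17,10,8)$.
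\end{proof}

\section{The Converses \label{sec:converses}}

We finish the proof of Theorem~\ref{main-rank} by showing that no listed triple is good.

\begin{prop}
None of the ten listed nonspecial triples is good.
\end{prop}
\begin{proof}
Here $g \in \{4,6\}$, and the canonical model lies on a quadric or a quintic Del Pezzo surface. Its normal bundle in this surface is $K^3$ or $K^2$ respectively, and has $15$ sections in both cases. By \eqref{gale}, a linearly normal curve of degree $d$ has $\gamma \geq 15-d$. Projection from a general point lowers $\theta$ by at most $g$ and raises $e$ by $g$, so it does not lower $\gamma$. Thus $\gamma(d,g,r) \geq 15-d$, which exceeds $\max(0,e)$ in all ten cases.
\end{proof}

\begin{prop}
None of the twenty-five listed special triples is good.
\end{prop}
\begin{proof}
Multiplication by a nonzero $u \in U$ embeds the space of quadrics containing $C$ in $\Theta(C)$. Since $2d > 2g-2$, this gives
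\[\theta(C) \geq \binom{r+2}{2} - (2d-g+1).\]
For the twelve triples with $r \leq 5$, the right side is positive and $e \geq 0$, so they are not good.

For the other thirteen, we have $d = g+r-1$ and $e = 2r-6-(r-5)g < 0$, and we must show $\gamma > 0$. The bound above becomes
\[\gamma(C) \geq \binom{r+2}{2} - 5 - (r-4)g.\]
For $r = 6, 7, 8$, the right side is $23-2g$, $31-3g$, and $40-4g$ respectively. It is positive for every listed triple with $g \leq 10$.

Finally, a general curve of genus $11$ lies on a K3 surface \cite{mm}, so its Wahl map is not surjective \cite{wahl}. The canonical model thus has $\dim B^-(C) > 55-50$, and it lies on $36$ quadrics. Hence $\theta(20,11,10) > 41 = -e(20,11,10)$, so $\gamma(20,11,10) > 0$. By Lemma~\ref{inner}, $\gamma(r+10,11,r) > 0$ for all $6 \leq r \leq 10$.
\end{proof}

\end{document}
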